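\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\re{\operatorname{Re}}
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1}.--- \itshape}{\par\medskip}
\newcommand\head[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{A short proof of the Kahane--Saias criterion for\\
completely multiplicative functions with sum zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Let $f$ be completely multiplicative, with $|f(p)|\le1$ and $\re f(p)\le0$ at
every prime. Kahane and Saias showed that $\sum f(n)/n=0$ if and only if
$\sum\re f(p)/p=-\infty$ (Theorem~1). We give a short, self-contained proof.
It uses no mean value theorem of Hal\'asz or Montgomery--Vaughan, and it does
not use the prime number theorem. About primes it needs only Chebyshev's upper
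bound and the fact that $\zeta$ has no zero on the line $\re s=1$.

One further lemma gives a necessary and sufficient condition for
$\sum f(n)/n=0$ when the $f(p)$ are merely bounded (Theorem~3). The two other
criteria of Kahane and Saias follow in a few lines (Theorems~4 and~5).

\section{Small $CMO$ functions, Theorem 1}

We keep the vocabulary of Kahane and Saias \cite{KS}. A complex arithmetic
function $f$ is $CM$ when $f(1)=1$ and $f(ab)=f(a)f(b)$ for all $a,b\ge1$. A
$CM$ function whose partial sums tend to $0$ is $CMO$. The function $f(n)/n$ is
\emph{small} when $f$ is $CM$ and bounded on the primes. Our purpose is to give
a simple proof of the following result, which is Th\'eor\`eme~8 of \cite{KS}.

\begin{stat}{Theorem 1}
Let $f$ be $CM$, with $|f(p)|\le1$ and $\re f(p)\le0$ for all $p$. Then
$f(n)/n$ is $CMO$ if and only if
\begin{equation}\label{div}
\sum_p\frac{\re f(p)}{p}=-\infty .
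\end{equation}
\end{stat}

The proof in \cite{KS} quotes two results of Montgomery and Vaughan \cite{MV}:
a variant of their mean value theorem for $\sum_{n\le x}f(n)/n$, and a bound
for Euler products. It derives a second such bound from the prime number
theorem with a remainder, and then treats four ranges of the imaginary part
separately. The proof below quotes none of these results. A qualitative
Tauberian argument replaces the mean value theorem, and the single inequality
\eqref{key} replaces the two bounds and the four ranges.

Later work on these sums has quantitative aims. The upper bounds of Granville
and Mangerel \cite{GM} contain a term $\log\log x$, so they do not detect
convergence to~$0$. The formula of Klurman and Mangerel \cite{KM} expresses the
sums through mean values of $1*f$, which then have to be estimated. We know of
no other proof of Theorem~1 in the literature.

Section~2 sets up the Dirichlet series and states Theorems~2 and~3. Section~3
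states Theorems~4 and~5. Theorem~2 is proved in Section~4 and Theorem~1 in
Section~5. \emph{With the standard formulas at the start of Section~2, these
two sections are the whole proof of Theorem~1.} Sections~6 and~7 prove the
remaining theorems.

Throughout, $p$ is a prime and $z=\sigma+it$ with $\sigma>0$. Implied constants
may depend on $f$, and they depend on the parameter $T$ only where this is
indicated.

\section{The generating Dirichlet series, Theorems 2 and 3}

Let $f$ be $CM$, with
\begin{equation}\label{H}
K:=\sup_p|f(p)|<\infty\qquad\text{and}\qquad |f(p)|<p\ \text{ for all }p .
\end{equation}
For Theorem~1 the reader may simply assume $|f|\le1$. Put
\[
S(v)=\sum_{n\le e^v}\frac{f(n)}n\quad(v\in\R),\qquad
F(1+z)=\sum_n\frac{f(n)}{n^{1+z}}=\prod_p\Big(1-\frac{f(p)}{p^{1+z}}\Big)^{-1},
\]
\[
G(z)=\frac{F(1+z)}{z}=\int_0^\infty S(v)e^{-zv}\,dv .
\]
These expressions converge absolutely for $\sigma>0$, and $G$ has no zero
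there. By \eqref{H}, the series $\sum_p\sum_{j\ge2}|f(p)/p|^j\log p$ converges.
The Euler product and Chebyshev's bound $\sum_{p\le x}\log p\ll x$ therefore
give
\begin{equation}\label{euler}
\log|F(1+z)|=L(z)+O(1),\qquad\text{where}\quad
L(z):=\re\sum_p\frac{f(p)}{p^{1+z}},
\end{equation}
\begin{equation}\label{cheb}
\sum_{n\le x}|f(n)|\Lambda(n)\ll x .
\end{equation}
The entire function $z\zeta(1+z)$ has no zero with $\re z\ge0$; this is the
classical consequence of $3+4\cos\theta+\cos2\theta\ge0$
\cite[Chapter~III]{Tit}. Hence \eqref{euler} for $f=1$ gives
\begin{equation}\label{zeta}
\sum_p\frac{\cos(t\log p)}{p^{1+\sigma}}=\log\frac1{|z|}+O_T(1)
\qquad(|z|\le T).
\end{equation}

If $f(n)/n$ is $CMO$, that is, if $S(v)\to0$, then
$|G(z)|\le\int_0^\infty|S(v)|e^{-\sigma v}dv=o(1/\sigma)$. In other words,
\begin{equation}\label{abel}
\sigma\,G(\sigma+it)\longrightarrow0\qquad(\sigma\searrow0),
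\end{equation}
uniformly for $t\in\R$. The next two theorems say that this obvious necessary
condition is sufficient.

\begin{stat}{Theorem 2}
Let $f$ be $CM$, with $|f(p)|\le1$ for all $p$. If \eqref{abel} holds uniformly
on every bounded set of values of $t$, then $f(n)/n$ is $CMO$.
\end{stat}

\begin{stat}{Theorem 3}
A small function $f(n)/n$ is $CMO$ if and only if $|f(p)|<p$ for all $p$ and
\eqref{abel} holds uniformly for $t\in\R$.
\end{stat}

\head{1)} The statement of Theorem~2 is not new: it is equivalent to the lemma
that Kahane and Saias extract from \cite{MV} in \cite[\S13]{KS}. The point is
that it has a short direct proof.

\head{2)} The ideas of that proof have known sources. Applying Plancherel's
theorem to a logarithmic derivative goes back to Hal\'asz \cite{Hal}, and
maxima over unit intervals were used by Montgomery \cite{Mon}. The closest
earlier argument is that of Granville, Harper and Soundararajan \cite{GHS},
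who bound one factor pointwise and two logarithmic derivatives in mean square.
Our Lemma~1 is a stripped-down form of their scheme. Tao \cite{Tao} also
shortens Hal\'asz's argument by giving up some precision. Here the saving comes
from working with $F(1+z)/z$ itself, on a fixed range of $t$. No splitting of
the primes and no sieve bound is then needed.

\head{3)} At the end of \cite[\S7]{KS} it is asked whether the small $CMO$
functions can be characterized. Theorem~3 does this. By \eqref{euler}, its
second condition is the following condition on the $f(p)$:
\[
\lim_{\sigma\searrow0}\ \inf_{t\in\R}\Big\{\log\Big(1+\frac{|t|}\sigma\Big)
-\sum_p\frac{\re(f(p)p^{-it})}{p^{1+\sigma}}\Big\}=+\infty .
\]
We have not found this statement elsewhere. The nearest result that we know is
\cite[Theorem~1.1]{GHS}, which concerns the sums $\sum_{n\le x}f(n)$.

\section{Two other families, Theorems 4 and 5}

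The first statement is Th\'eor\`eme~7 of \cite{KS}. It is proved there from
Hal\'asz's theorem and from extensions of theorems of Ingham and Ska\l ba.

\begin{stat}{Theorem 4}
Let $f$ be $CM$, with $|1+f(p)|\le1$ for all $p$ and $f(2)\ne-2$. Then $f(n)/n$
is $CMO$ if and only if
\begin{equation}\label{div2}
\sum_p\frac{1-\re[(1+f(p))p^{-it}]}{p}=+\infty\qquad\text{for every }t\in\R .
\end{equation}
\end{stat}

The second contains Th\'eor\`emes~9 and~$9'$ of \cite{KS}, where $|f(p)|\le1$
is assumed.

\begin{stat}{Theorem 5}
Let $f$ be $CM$ and satisfy \eqref{H}. Then $f(n)/n$ is $CMO$ if the function
\[
W(\sigma)=\frac1{\sqrt\sigma}\exp\Big\{\frac12\sum_p
\frac{|1+f(p)|^2}{p^{1+\sigma}}\Big\}
\]
is integrable on $(0,1)$. This is the case whenever
\begin{equation}\label{dens}
\limsup_{x\to\infty}\frac{\log x}{x}\sum_{p\le x}|1+f(p)|^2<1 .
\end{equation}
\end{stat}

\section{Proof of Theorem 2}

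Both lemmas of this section hold under \eqref{H}. For $k\in\Z$, put
\[
M_k(\sigma)=\max_{k\le t\le k+1}|G(\sigma+it)| .
\]

\begin{stat}{Lemma 1}
Uniformly for $k\in\Z$ and $0<\sigma\le1$,
\[
\sigma\int_k^{k+1}|G'(\sigma+it)|\,dt\ll
\sqrt\sigma\,\Big(M_k(1)+\int_\sigma^1M_k(\alpha)\frac{d\alpha}{\sqrt\alpha}\Big).
\]
\end{stat}

\head{Proof.} Let $D(z)=(G'/G)(z)=(F'/F)(1+z)-1/z$. By \eqref{cheb}, the
function $e^{-v}\sum_{n\le e^v}f(n)\Lambda(n)n^{-ik}$ is bounded, uniformly in
$k$. Its Laplace transform is $-(F'/F)(1+ik+z)/(1+z)$. By Plancherel's theorem,
\[
\int_k^{k+1}\Big|\frac{F'}F(1+\sigma+it)\Big|^2dt
\ll\int_0^\infty e^{-2\sigma v}dv\ll\frac1\sigma .
\]
Since $\int_\R|z|^{-2}dt=\pi/\sigma$, it follows that
\begin{equation}\label{L2}
\int_k^{k+1}|D(\sigma+it)|^2dt\ll\frac1\sigma\qquad(0<\sigma\le1).
\end{equation}
Using $G'=DG$ twice, we have
\[
G'(\sigma+it)=D(\sigma+it)\Big(G(1+it)
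-\int_\sigma^1G(\alpha+it)D(\alpha+it)\,d\alpha\Big).
\]
Bound $|G|$ by $M_k$ on the right and integrate over $k\le t\le k+1$. By
Cauchy--Schwarz and \eqref{L2}, the integral of $|D(\sigma+it)|$ is
$\ll1/\sqrt\sigma$, and that of $|D(\sigma+it)D(\alpha+it)|$ is
$\ll1/\sqrt{\sigma\alpha}$. This proves the lemma.

\medskip
Fix a Schwartz function $\kappa$ of integral $1$ whose Fourier transform
$\hat\kappa(t)=\int\kappa(y)e^{-ity}dy$ vanishes outside $[-1,1]$.

\begin{stat}{Lemma 2}
Let $u$ be large enough and $\sigma=1/u$. Uniformly for $T\ge1$,
\[
|S(u)|\ll\sigma\int_{-T}^T|G'(\sigma+it)|\,dt
+\int_\R|S(u-y/T)-S(u)|\,|\kappa(y)|\,dy .
\]
\end{stat}

\head{Proof.} Let $\omega(v)=\sigma ve^{-\sigma v}$ for $v\ge0$, and
$\omega(v)=0$ for $v<0$. Then $0\le\omega\le1$, $\omega(u)=1/e$, and $\omega$
is $\sigma$-Lipschitz. The integrable function $\omega S$ has Fourier transform
$-\sigma G'(\sigma+it)$. Fourier inversion for $\kappa$ gives
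\[
\int_\R\omega(u-y/T)\,S(u-y/T)\,\kappa(y)\,dy
=-\frac\sigma{2\pi}\int_{-T}^TG'(\sigma+it)\,\hat\kappa(t/T)\,e^{itu}dt .
\]
Replace $S(u-y/T)$ by $S(u)$ on the left. The error is at most the last
integral in the statement, and the left side becomes $S(u)(1/e+O(\sigma))$.
This proves the lemma.

\medskip
We now prove the theorem. For $u\ge1$ and $v\in\R$, we have the elementary
bound
\begin{equation}\label{harm}
\sum_{n\text{ between }e^u\text{ and }e^v}\frac1n\ll|v-u|+e^{-u}.
\end{equation}
Since $|f|\le1$, the second term in Lemma~2 is thus $\ll1/T+e^{-u}$. Fix an
integer $T\ge1$. By hypothesis $M_k(\alpha)=o(1/\alpha)$ for each $k$, so the
right side in Lemma~1 tends to $0$ with $\sigma$. Summing over $-T\le k<T$, we
see that the first term in Lemma~2 tends to $0$. Hence
$\limsup_{u\to\infty}|S(u)|\ll1/T$. As $T$ is arbitrary, $S(u)\to0$.

\section{Proof of Theorem 1}

For real $r>0$, the function $L(r)=\sum_p\re f(p)/p^{1+r}$ is nonpositive and
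nondecreasing. By monotone convergence, \eqref{div} means that
$L(r)\to-\infty$ as $r\searrow0$. Since
$|\sigma G(\sigma)|\asymp e^{L(\sigma)}$, the necessity of \eqref{div} is the
case $t=0$ of \eqref{abel}.

Conversely, assume \eqref{div}. As in \cite[\S13]{KS}, consider
\[
h(\theta)=\max\{\re(we^{-i\theta}):\ |w|\le1,\ \re w\le0\}.
\]
This function is continuous, even and $2\pi$-periodic, with $h\le1$ and
$h(0)=0$. So its mean value is less than $1$. By Weierstrass's approximation
theorem, there are real numbers $c_0,\dots,c_N$ such that
\[
h(\theta)\le\sum_{j=0}^Nc_j\cos j\theta\quad(\theta\in\R),\qquad c_0<1 .
\]

Fix $T$, and let $0<\sigma\le1$, $|t|\le T$ and $r=|z|$. We move from
$z=\sigma+it$ to $r+it$, and then to $r$. (This is a smooth form of the
familiar cut of the primes at $e^{1/|t|}$; compare \cite{GM}.) The weights
$a_p=p^{-1-\sigma}-p^{-1-r}$ are nonnegative, so \eqref{zeta} gives
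\begin{align*}
L(z)-L(r+it)&=\sum_pa_p\re(f(p)p^{-it})
\le\sum_{j=0}^Nc_j\sum_pa_p\cos(jt\log p)\\
&=\sum_{j=0}^Nc_j\log\frac{|r+ijt|}{|\sigma+ijt|}+O_T(1)
=c_0\log\frac r\sigma+O_T(1).
\end{align*}
The last step holds because, for $j\ge1$, both $|r+ijt|$ and $|\sigma+ijt|$ lie
between $r$ and $(j+1)r$. Next, by Chebyshev's bound and partial summation,
\[
|L(r+it)-L(r)|\le|t|\sum_p\frac{\log p}{p^{1+r}}\ll_T\frac{|t|}r\le1 .
\]
Since $|G(z)|\asymp e^{L(z)}/r$, these two estimates give
\begin{equation}\label{key}
\sigma|G(z)|\ll_Te^{L(r)}\Big(\frac\sigma r\Big)^{1-c_0}.
\end{equation}
Both factors on the right are at most $1$. If $r\le\sqrt\sigma$, the first is
at most $e^{L(\sqrt\sigma)}$. Otherwise the second is at most
$\sigma^{(1-c_0)/2}$. Both bounds tend to $0$ with $\sigma$. So \eqref{abel}
holds uniformly for $|t|\le T$, and Theorem~2 shows that $f(n)/n$ is $CMO$.
This completes the proof of Theorem~1.

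\section{Proof of Theorem 3}

If $f(n)/n$ is $CMO$, then $(f(p)/p)^j\to0$ as $j\to\infty$, so $|f(p)|<p$.
The necessity of \eqref{abel} was shown in Section~2. For the converse, assume
\eqref{H} and
\[
M(\alpha):=\sup_{t\in\R}|G(\alpha+it)|=o(1/\alpha)\qquad(\alpha\searrow0).
\]

\head{Preliminary remark.} We can no longer bound $|f(n)|$ by $1$, so $T$ must
grow with $u$ in Lemma~2. This is possible because $F$ is large on only
boundedly many unit intervals. That repulsion principle is well known; see
\cite{BGS} and \cite{GHS}. We prove the form that we need. Here and in
Section~7 we use the classical bounds \cite[\S\S3.5--3.6]{Tit}
\begin{equation}\label{zb}
\log^{-7}(2+|t|)\ll|\zeta(1+z)|\ll\log(2+|t|)\qquad(0<\sigma\le1,\ |t|\ge1).
\end{equation}

\begin{stat}{Lemma 3}
Uniformly for integers $T\ge3$ and $0<\alpha\le1$,
\[
\sum_{-T\le k<T}M_k(\alpha)\ll M(\alpha)+\alpha^{-1/4}(\log T)^{2K^2+1}.
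\]
\end{stat}

\head{Proof.} Fix an integer $J>16K^2$. Let $t_1,\dots,t_J\in[-T,T]$ be at
mutual distances at least $1$, and put $Z_p=J^{-1}\sum_jp^{-it_j}$. Expand the
square, and use \eqref{euler} for $f=1$ with the upper bound in \eqref{zb}:
\[
\sum_p\frac{|Z_p|^2}{p^{1+\alpha}}
=\frac1{J^2}\sum_{j,l}\log|\zeta(1+\alpha+it_j-it_l)|+O(1)
\le\frac1J\log\frac1\alpha+\log\log T+O(1).
\]
Since $\re(f(p)Z_p)\le K|Z_p|\le\frac18+2K^2|Z_p|^2$, it follows that
\[
\frac1J\sum_jL(\alpha+it_j)\le\frac14\log\frac1\alpha+2K^2\log\log T+O(1).
\]
So there is a constant $C_1$, depending only on $f$, such that
\begin{equation}\label{rep}
|F(1+\alpha+it)|\le C_1\alpha^{-1/4}(\log T)^{2K^2}
\end{equation}
at one at least of the points $t=t_j$. Separating even and odd $k$, we deduce
that \eqref{rep} holds throughout $[k,k+1]$ for all but at most $2J$ integers
$k\in[-T,T)$. These exceptions, together with $k=-1$ and $k=0$, contribute
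$\ll M(\alpha)$ to the sum. On every other interval $|\alpha+it|\ge|k|/2$, and
summing $1/|k|$ gives the lemma.

\medskip
Let $\sigma=1/u$ and $T=\lceil u^A\rceil$, with a fixed $A>0$. By Lemmas~1
and~3,
\[
\sigma\int_{-T}^T|G'(\sigma+it)|\,dt\ll\sqrt\sigma\,
\Big(\int_\sigma^1M(\alpha)\frac{d\alpha}{\sqrt\alpha}+(\log T)^{2K^2+1}\Big),
\]
and this tends to $0$ as $u\to\infty$.

It remains to bound the second term in Lemma~2. By \eqref{H} there is $q>1$
with $|f(p)|^q<p$ for all $p$. Put $C=K^q$ and $\delta=1-1/q$. Applying
\eqref{euler} to $|f|^q$ and using \eqref{zeta}, we get
\[
\sum_{n\le e^v}\frac{|f(n)|^q}n\le e\sum_n\frac{|f(n)|^q}{n^{1+1/v}}\ll v^C
\qquad(v\ge1).
\]
H\"older's inequality and \eqref{harm} now give
\[
|S(u-y/T)-S(u)|\ll(u+|y|)^C\Big(\frac{|y|}T+e^{-u}\Big)^\delta
\ll\frac{u^C}{T^\delta}(1+|y|)^{C+1}.
\]
With $A=(C+1)/\delta$, the second term in Lemma~2 is therefore $\ll1/u$. Hence
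$S(u)\to0$.

\section{Proofs of Theorems 4 and 5}

Let $\varphi(z)=1/|z\zeta(1+z)|$. This function is continuous and positive on
the closed strip $0\le\sigma\le1$. By \eqref{zb} it tends to $0$ uniformly
there as $|t|\to\infty$; in particular it is bounded. Under \eqref{H}, formula
\eqref{euler} for $f$ and for $1$ gives
\begin{equation}\label{last}
|G(z)|\asymp\varphi(z)\exp\Big\{\re\sum_p\frac{1+f(p)}{p^{1+z}}\Big\}
\qquad(0<\sigma\le1).
\end{equation}

\head{Proof of Theorem 4.} We have $|f(p)|\le2$, with equality only when
$f(p)=-2$. So \eqref{H} holds. By \eqref{last} and \eqref{zeta},
\[
\sigma|G(z)|\asymp\varphi(z)e^{-\Delta(\sigma,t)},\qquad\text{where}\quad
\Delta(\sigma,t)=\sum_p\frac{1-\re[(1+f(p))p^{-it}]}{p^{1+\sigma}} .
\]
The terms of $\Delta$ are nonnegative. As $\sigma\searrow0$, $\Delta(\sigma,t)$
thus increases to the sum in \eqref{div2}. So \eqref{abel} implies
\eqref{div2}.

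Conversely, assume \eqref{div2}. The continuous functions
$t\mapsto e^{-\Delta(\sigma,t)}$ are at most $1$ and decrease to $0$ pointwise.
By Dini's theorem the convergence is uniform on bounded sets. Since $\varphi$
vanishes at infinity, \eqref{abel} holds uniformly on $\R$, and Theorem~3
applies.

\head{Proof of Theorem 5.} Insert $|1+f(p)|\le\frac12+\frac12|1+f(p)|^2$ in
\eqref{last}. By \eqref{zeta}, this gives $|G(z)|\ll W(\sigma)$, uniformly in
$t$. As $W$ is decreasing and integrable,
$\sigma W(\sigma)\le\int_0^\sigma W(\alpha)\,d\alpha\to0$. So Theorem~3
applies; when $|f|\le1$, Theorem~2 is enough.

Finally, under \eqref{dens}, partial summation gives
\[
\sum_p\frac{|1+f(p)|^2}{p^{1+\sigma}}\le(1-c)\log\frac1\sigma+O(1)
\qquad(0<\sigma\le1)
\]
for some $c>0$. Then $W(\sigma)\ll\sigma^{c/2-1}$, which is integrable.

\end{document}
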